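\documentclass{epl}

\title{Exact hitchhiking mobility in the limit of slow hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\pacs{05.40.-a}{Fluctuation phenomena, random processes, noise, and
  Brownian motion}
\pacs{72.20.Ee}{Mobility edges; hopping transport}
\pacs{72.80.Ng}{Conductivity of disordered solids}

\begin{document}

\maketitle

\begin{abstract}
A localized carrier in an array of 1D chains can travel by riding on atoms whose thermal motion is unbounded. The mobility of this hitchhiking transport has been estimated by treating the rides as independent steps of fixed duration. We derive it from a microscopic model with energy disorder, intrachain hopping, and tunneling rates that follow the moving atoms. We prove a single formula for the dc and ac mobility which becomes exact for slow hopping, uniformly from undamped to overdamped chains. The temperature-independent value predicted for undamped chains is attained if and only if the damping rate is small compared with the hopping rate. For dissipative chains the earlier estimate has to be revised. Without disorder its prefactor changes, and with Gaussian disorder the mobility is activated, with an exponent six to eight times smaller than for hopping along a static chain.
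\end{abstract}

\section{Introduction}
The carrier mobility in columnar liquid crystals and the conductivity of DNA can be almost independent of temperature~\cite{Exp}, which is hard to reconcile with activated hopping. Plyukhin~\cite{P05,P08} proposed an explanation based on the absence of long-range order in one dimension. An atom of an infinite harmonic chain diffuses~\cite{Rubin}, and a carrier localized on it is taken along until it hops to another chain. If every ride lasts a time $W_\perp^{-1}$ and different rides are independent, the diffusion coefficient along the chains is
\begin{equation}
D_\parallel\approx\frac12 W_\perp\langle\Delta q^2(W_\perp^{-1})\rangle,
\label{old}
\end{equation}
where $\langle\Delta q^2(t)\rangle$ is the atomic mean square displacement (MSD). This gives a temperature-independent mobility (TIM) for undamped chains. For dissipative chains it gives $\mu\propto W_\perp^{1/2}$, which was argued to depend on temperature only weakly.

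Eq.~(\ref{old}) leaves out several effects. The rides have broadly distributed durations when the site energies are random. The carrier keeps returning to chains that remember its earlier visits. Moreover, the motion that transports the carrier also controls its tunneling rates.

Related theories treat some of these effects by assumption. Renewal models of polymer electrolytes~\cite{DRN,MH} postulate that memory is erased at random times. Models of layered random flows~\cite{MdM,JOB} include returns, through the product of a velocity correlation function and a return probability, but take the transverse motion to be independent of the flow. Rigorous work on hopping among fixed random sites~\cite{FSS} and among time-dependent conductances~\cite{Dyn} establishes diffusion, but does not give the value of the diffusion coefficient. We know of no microscopic derivation of the hitchhiking mobility.

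In this Letter we give such a derivation for the following model. Parallel chains are labeled by the points $r$ of a square lattice. The atomic coordinates along each chain obey
\begin{equation}
m\ddot x_i=k(x_{i+1}-2x_i+x_{i-1})-\gamma\dot x_i+\xi_i(t),
\label{chain}
\end{equation}
where the $\xi_i$ are independent white noises of strength $2\gamma k_BT$, and $\gamma=0$ is allowed. We write $\omega_0=\sqrt{k/m}$. The chains are independent, translation invariant and in equilibrium: velocities are Maxwellian, and bond lengths are independent Gaussian variables with mean $a$ and variance $k_BT/k$.

Each atom $A$ carries a site whose energy $\epsilon_A$ is drawn independently from a distribution $g$ with finite exponential moments of all orders. The carrier does not act back on the chains. Its hopping rates are
\begin{equation}
W_{AA'}=\nu\,w(\epsilon_A,\epsilon_{A'})\,c_{AA'},\qquad
w(\epsilon,\epsilon')=\min\{1,e^{(\epsilon-\epsilon')/k_BT}\}.
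\label{rates}
\end{equation}
Here $c_{AA'}=c_\parallel\ge0$ for consecutive atoms of one chain, $c_{AA'}=c(x_{A'}-x_A)$ for any two atoms of adjacent chains, and $c_{AA'}=0$ otherwise. The function $c(y)$ is even, has a bounded derivative, and lies between two positive multiples of $e^{-|y|/L}$. An example is $\exp(-\sqrt{b^2+y^2}/L)$, with interchain distance $b$ and localization length $L$.

Let $B(\epsilon)\propto e^{-\epsilon/k_BT}$ be normalized by $\int B\,dg=1$. The product $B(\epsilon_A)W_{AA'}$ is symmetric at every instant, so the weights $B$ are preserved whatever the chains do. We start the carrier in this equilibrium, at $x=0$ on an atom of chain $r=0$ whose energy has the distribution $Bg$. The configuration seen from the carrier is then a stationary Markov process. Its averages equal averages over the sites with weights $B$ (the Palm formula).

Let $X(t)$ be the coordinate of the carrier along the chains, including both rides and hops. The mobility is defined by the Kubo formula
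\begin{equation}
\mathrm{Re}\,\mu(\omega)=\frac{e}{k_BT}\lim_{t\to\infty}\frac{\langle|Y(t)|^2\rangle}{2t},
\qquad Y(t)=\int_0^te^{i\omega s}\,dX(s).
\label{kubo}
\end{equation}
Our statements hold for both the upper and the lower limit in (\ref{kubo}).

The answer involves a {\it reduced walk} which contains no atomic coordinates. Its state is the chain $r$ and the sequence $\mathbf e$ of energies on that chain, numbered from the occupied site. Intrachain hops shift $\mathbf e$ with the rates (\ref{rates}). From a site of energy $\epsilon$ the walker moves to a random adjacent chain at the rate
\begin{equation}
W(\epsilon)=W_0\int g(d\epsilon')\,w(\epsilon,\epsilon'),\qquad
W_0=\frac{4\nu}{a}\int dy\,c(y).
\label{W}
\end{equation}
It lands on a site whose energy has a distribution proportional to $g(d\epsilon')w(\epsilon,\epsilon')$, and all other energies are drawn afresh from $g$. This walk is reversible. Its equilibrium probability of being on the initial chain at time $t$ therefore has the form $P(t)=\int\rho(d\lambda)e^{-\lambda t}$, where $\rho$ is a probability distribution of relaxation rates.

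Let $\tilde C(s)$ be the Laplace transform of the velocity correlation function $C(t)$ of a tagged atom, and put
\begin{equation}
D(\omega)=\mathrm{Re}\int\rho(d\lambda)\,\tilde C(\lambda+i\omega).
\label{D}
\end{equation}
Our main result is as follows. {\it Fix any $\gamma_0$ and $\Omega$, and all parameters of the model except $\nu$ and $\gamma$. There are constants $K$ and $\theta>0$ such that for all small $\nu$, all $0\le\gamma\le\gamma_0$ and all $|\omega|\le\Omega\nu$,}
\begin{equation}
\limsup_{t\to\infty}\left|\frac{\langle|Y(t)|^2\rangle}{2tD(\omega)}-1\right|
\le K\left(\frac{\nu}{\omega_0}\right)^{\theta}.
\label{main}
\end{equation}
The limit $t\to\infty$ is taken first, so at $\omega=0$ this gives the true dc mobility. We prove (\ref{main}) in the next three sections, and then apply it to independent and to dissipative chains.

\section{Reduced model}
In the proof we set $a=m=k=1$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants independent of $\nu$, $\gamma$ and $\omega$, and $K$ denotes any such constant. We write $\|U\|_p=\langle|U|^p\rangle^{1/p}$, and $U\prec u$ if $\|U\|_p\lesssim\nu^{-\delta}u$ for every $p$ and every $\delta>0$. We use the scales
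\begin{equation}
\ell=[\nu(\nu+\gamma)]^{-1/4},\qquad h=\nu^{-1+\alpha},\qquad\tau=\nu^{-1-\kappa},
\end{equation}
with $\alpha=1/50$ and $\kappa=1/1000$. The length $\ell\gtrsim\nu^{-1/4}$ is that of a typical ride. The time $h$ is much shorter than a ride, and $\tau$ is much longer.

Summing over the normal modes of (\ref{chain}) gives
\begin{equation}
\tilde C(s)=\int_{-\pi}^{\pi}\frac{dQ}{2\pi}\,\frac{k_BT}{ms+\gamma+\frac{4k}{s}\sin^2\frac Q2}
=\frac{k_BT}{\sqrt{(m+\gamma/s)(4k+\gamma s+ms^2)}}.
\label{C}
\end{equation}
For $\mathrm{Re}\,s\ge0$ the number $m+\gamma/s$ lies in the right half-plane, so for small $|s|$ we have $\mathrm{Re}\,\tilde C\asymp|\tilde C|\asymp(1+\gamma/|s|)^{-1/2}$. The spectral measure $\sigma(d\omega')$ of the velocity has total mass $k_BT$, and near zero it has the density $\mathrm{Re}\,\tilde C(i\omega')/\pi$. This density is $\lesssim\nu\ell^2$ for $|\omega'|\lesssim\nu$. Integration gives, for large $t$,
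\begin{equation}
\langle\Delta q^2(t)\rangle=\int\sigma(d\omega')\frac{4\sin^2(\omega't/2)}{\omega'^2}
\asymp\frac{t}{\sqrt{1+\gamma t}},\qquad
\int_{|\omega'|>\nu}\frac{\sigma(d\omega')}{\omega'^2}\lesssim\ell^2.
\label{msd}
\end{equation}

Next we show that the reduced walk spreads over many chains. The probability $P_0(t)$ of no interchain hop up to time $t$ is the mean of $\exp[-\int_0^tW(\epsilon(s))ds]$ over the stationary intrachain walk. Jensen's inequality, applied to the ensemble average and to the time average, gives
\begin{equation}
e^{-\langle W\rangle t}\le P_0(t)\le\langle e^{-Wt}\rangle.
\label{jensen}
\end{equation}
Functions of $W$ are always averaged with the distribution $Bg$. Since $W(\epsilon)\gtrsim\nu\min\{1,e^{\epsilon/k_BT}\}$, the right side is $\lesssim(\nu t)^{-2}$.

Cut $[0,t]$ into about $(\nu t)^{1/2}$ equal parts. Each contains an interchain hop, except with total probability $\lesssim(\nu t)^{-1/2}$. The directions of the hops are independent of their times, and a planar walk of $n$ steps ends at any given point with probability $\lesssim1/n$. Let $p_t(r)$ be the distribution of the chain index for a given initial sequence $\mathbf e$. Then
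\begin{equation}
\langle\max_rp_t(r)\rangle\lesssim(1+\nu t)^{-1/2},\qquad
\rho([0,\lambda])\lesssim P(1/\lambda)\lesssim(\lambda/\nu)^{1/2}.
\label{spread}
\end{equation}
Also, $\rho$ is supported on $\lambda\lesssim\nu$ and has mean $\langle W\rangle\asymp\nu$. Hence $D(\omega)\asymp\nu\ell^2$.

Now give each chain an independent copy $v_r(t)$ of the atomic velocity, independent also of the reduced walk $r(t)$. Define
\begin{equation}
Y_0(t)=\int_0^tds\,e^{i\omega s}v_{r(s)}(s),\qquad
F_0=\sum_r\int_0^\tau ds\,e^{i\omega s}p_s(r)v_r(s).
\end{equation}
As in a layered flow~\cite{MdM,JOB}, the velocity $v_{r(t)}(t)$ has the correlation function $C(t)P(t)$. With $z=\lambda+i(\omega-\omega')$ we get
\begin{equation}
\langle|Y_0(t)|^2\rangle=2D(\omega)t-2\,\mathrm{Re}\int\rho(d\lambda)\,\sigma(d\omega')\,\frac{1-e^{-zt}}{z^2}.
\end{equation}
The frequencies $|\omega'|>(2\Omega+1)\nu$ contribute $O(\ell^2)$ by (\ref{msd}). For the others we use $|1-e^{-zt}|\le2|zt|^{3/4}$. Their contribution is $\lesssim\nu\ell^2t^{3/4}\int\rho(d\lambda)\lambda^{-1/4}$, and the last integral is $\lesssim\nu^{-1/4}$ by (\ref{spread}). Thus
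\begin{equation}
\langle|Y_0(t)|^2\rangle=2D(\omega)t+O\big(\ell^2(\nu\tau)^{3/4}\big),\qquad t\le2\tau.
\label{Y0}
\end{equation}

To bound $F_0$ we use the inequality
\begin{equation}
\Big\langle\Big|\int_0^\tau ds\,f v_r\Big|^2\Big\rangle\lesssim
\ell^2\Big\{|f(0)|^2+|f(\tau)|^2+\int_0^\tau ds\,\big(\nu|f|^2+\nu^{-1}|\dot f|^2\big)\Big\}.
\end{equation}
Its left side is $\int\sigma(d\omega')|\hat f(\omega')|^2$. For $|\omega'|<\nu$ the bound follows from Parseval's identity. For $|\omega'|>\nu$ we integrate $\hat f$ by parts, and (\ref{msd}) controls the boundary terms. In the term with $\dot f$ we use Parseval's identity and $\sigma(d\omega')/\omega'^2\lesssim(\ell^2/\nu)d\omega'$ up to a small fixed frequency. Higher frequencies give $\lesssim\tau\int|\dot f|^2$, and $\tau\lesssim\ell^2/\nu$.

Take $f=e^{i\omega s}p_s(r)$ and sum over $r$. All rates of the reduced walk are $\lesssim\nu$, so $\sum_r\dot p_s^2\lesssim\nu^2\sum_rp_s^2$. With (\ref{spread}) this gives
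\begin{equation}
\langle|F_0|^2\rangle\lesssim\ell^2(\nu\tau)^{1/2}.
\label{F0}
\end{equation}

\section{Finite times}
We now transfer (\ref{Y0}) and (\ref{F0}) to the microscopic model. Let $H$ denote the site energies together with the entire motion of all chains.

We need the forward-backward martingale decomposition~\cite{LZ}. Let $\vartheta_{AA'}=-\vartheta_{A'A}$ be a translation-invariant function of two sites and of the current configuration. Put $f(A)=\sum_{A'}W_{AA'}\vartheta_{AA'}$, and let $\Phi$ be the sum of $e^{i\omega s}\vartheta$ over the hops of the carrier. For given $H$, the difference $\Phi-\int e^{i\omega s}f\,ds$ is a martingale. By detailed balance the reversed path has the same rates, so $-\Phi-\int e^{i\omega s}f\,ds$ is a martingale in reversed time. Adding the two gives a bound of Kipnis-Varadhan type~\cite{KV},
\begin{equation}
\Big\langle\Big|\int_0^tds\,e^{i\omega s}f\Big|^2\Big\rangle\le
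t\,\Big\langle\sum_{A'}W_{AA'}|\vartheta_{AA'}|^2\Big\rangle .
\label{FB}
\end{equation}

The velocity of the occupied atom and the sums $\nu^{-1}\sum_{A'}W_{AA'}|x_{A'}-x_A|^n$ are stationary and have bounded moments of all orders. By the Burkholder inequality, the number $N$ of hops up to time $2\tau$ and the displacements up to that time satisfy, for every $p$,
\begin{equation}
\|N\|_p\lesssim\nu\tau,\qquad\|\max|Y|\|_p\lesssim\tau,\qquad\|\max|r|\|_p\lesssim(\nu\tau)^{1/2}.
\label{moments}
\end{equation}
For the last bound we take $\vartheta$ to be the transverse step, set $\omega=0$, and subtract the two martingales. All norms below are bounded by powers of $1/\nu$, so events of probability smaller than every power of $\nu$ can be discarded. In particular, only the chains with $|r|\le\nu^{-\kappa}$ matter.

The first step is to replace all atoms of a chain by one reference atom. On chain $0$ we take the initially occupied atom. On each other chain we choose at random one of the atoms initially in $[-\ell,\ell]$. Let $V_r(s)$ be its velocity averaged over $[s,s+h]$, and put $Y_h(t)=\int_0^tds\,e^{i\omega s}V_{r(s)}(s)$.

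Gaussian tail bounds hold simultaneously for polynomially many atoms and unit time intervals. By (\ref{msd}), the relevant atoms therefore move by $\prec\nu^{-\kappa/2}\ell$ up to time $3\tau$, and by $\prec\nu^{\alpha/4}\ell$ in any interval of length $h$. All hops have length $\prec1$. Consequently $X\prec\nu^{-3\kappa/2}\ell$, and each visited atom is $n\prec\nu^{-3\kappa/2}\ell$ bonds away from its reference atom.

The distance between these two atoms fluctuates by $\prec n^{1/2}$, which is much less than $\nu^{\alpha/4}\ell$. The replacement and the time averaging thus cost $\prec\nu^{\alpha/4}\ell$ per ride. We sum over the $N$ rides and insert $e^{i\omega s}$ by partial integration, which costs a factor $1+|\omega|\tau$. For $t\le2\tau$ this gives
\begin{equation}
Y-Y_h\prec\nu^{\alpha/4-2\kappa}\ell,\qquad Y\prec\nu^{-5\kappa/2}\ell,\qquad
\tau V_r\prec\nu^{-\alpha-\kappa}\ell .
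\label{rides}
\end{equation}
Since $\alpha>18\kappa$, replacing $Y$ by $Y_h$ changes its mean square by $O(\ell^2)$. The same is true for the mean square of its conditional average $\langle Y\rangle_H$.

The second step is to average the rates. Both mean squares are now double time integrals of $\sum_{r,r'}\langle V_r(s)V_{r'}(s')\Pi\rangle$, times a phase. For the first, $\Pi$ is the probability, given $H$, of being on $r$ at time $s$ and on $r'$ at time $s'\ge s$. For the second it is the product of the two one-time probabilities, each of which is the special case $s=s'$, $r=r'$. Let $\Pi_0$ be the same quantity for the reduced walk with the same initial $\mathbf e$.

Let $f_u(r,\mathbf e)$ be the probability that the reduced walk, started at time $u$ in the indicated state, meets those of the two conditions that lie after $u$. Let $\eta$ be the difference of the microscopic and reduced generators applied to $f_u$. By Dynkin's formula,
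\begin{equation}
\langle|\Pi-\Pi_0|\rangle\le\Big\langle\Big|\int_0^sdu\,\eta\Big|\Big\rangle+\Big\langle\Big|\int_s^{s'}du\,\eta\Big|\Big\rangle .
\label{dynkin}
\end{equation}
The intrachain terms cancel in $\eta$. Each chain $r''$ adjacent to the occupied one contributes
\begin{equation}
\nu\Big\{\sum_jc(x_j-X)\varphi_j-\langle\varphi\rangle\int dy\,c(y)\Big\},\qquad
\varphi_j=w(\epsilon,\epsilon_j)\,[f_u(r'',\mathbf e_j)-f_u(r(u),\mathbf e)].
\label{eta}
\end{equation}
Here $\mathbf e_j$ is the energy sequence seen from atom $j$ of chain $r''$, and $\langle\varphi\rangle$ is the average over the energies of that chain.

Suppose first that the carrier does not hop and that $f_u$ is held fixed. Condition on the energies of the occupied chain. Then (\ref{eta}) has zero mean, and $\varphi_j$ is a bounded stationary sequence independent of the coordinates. It depends on an energy $n$ sites away only if the reduced walk makes at least $n-1$ intrachain hops, so its covariances have an absolute sum $\lesssim\nu\tau$. The structure factor of the chain is $(1-|\chi|^2)/|1-\chi|^2$ with $\chi=\exp(iQ-k_BTQ^2/2)$, and is bounded.

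The spatial spectral density of $\sum_j\varphi_j\delta(x-x_j)$ is therefore $\lesssim\nu^{-\kappa}$. By the Schwarz inequality the same bound holds at two different times. The occupied atom has a Gaussian displacement independent of chain $r''$, so
\begin{equation}
|\langle\eta(0)\eta(t)\rangle|\lesssim\nu^{2-\kappa}\int dQ\,|\hat c(Q)|^2e^{-Q^2\langle\Delta q^2(t)\rangle/2}
\lesssim\nu^{2-\kappa}(1+t)^{-1/4}.
\end{equation}
The average of $\eta$ over a time $\nu^{-1/2}$ thus has a root mean square $\lesssim\nu^{17/16-\kappa/2}$.

Now cut the integrals (\ref{dynkin}) into intervals of length $\nu^{-1/2}$; a leftover piece costs $O(\nu^{1/2})$. Each interval starts in the stationary state. Within it, $f_u$ changes by $O(\nu^{1/2})$ and a hop occurs with probability $O(\nu^{1/2})$. By the Schwarz inequality, neglecting both changes the average of $\eta$ by $O(\nu^{5/4})$ in the mean. The index of the chain occupied at the start may be correlated with the configuration, so we sum the bound over its $O(\nu^{-2\kappa})$ possible values. The result is
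\begin{equation}
\langle|\Pi-\Pi_0|\rangle\lesssim\nu^{1/16-7\kappa/2}.
\end{equation}
There are $O(\nu^{-4\kappa})$ pairs $r,r'$. By (\ref{rides}), replacing $\Pi$ by $\Pi_0$ costs $\prec\nu^{1/16-2\alpha-19\kappa/2}\ell^2$, and this exponent is positive.

The quantity $\Pi_0$ is independent of the atomic motion. The $V_r$ are independent for different chains and have zero mean by reflection symmetry. Relative to a tagged atom placed uniformly in $[-\ell,\ell]$, the law of a reference atom has the density $2\ell/(\mbox{number of atoms in }[-\ell,\ell])$. This equals $1+O(\ell^{-1/2})$ in the norm $\|\cdot\|_2$, and dropping it costs $\prec\nu^{1/8-2\alpha-2\kappa}\ell^2$.

We have arrived at the reduced model with time-averaged velocities, and the averaging is undone as in (\ref{rides}). Let $F$ be the mean of $Y(\tau)$ for a given initial configuration, so that $\|F\|_2\le\|\langle Y(\tau)\rangle_H\|_2$. Eqs.~(\ref{Y0}) and (\ref{F0}) now give, for $t\le2\tau$,
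\begin{equation}
M(t)\equiv\langle|Y(t)|^2\rangle=2D(\omega)t+O\big(\ell^2(\nu\tau)^{3/4}\big),\qquad
\langle|F|^2\rangle\lesssim\ell^2(\nu\tau)^{1/2}.
\label{finite}
\end{equation}

\section{Long times}
According to (\ref{finite}), the predictable part $F$ of the displacement is small. It could still dominate as $t\to\infty$ if it stayed correlated for long enough. To exclude this we write $F$ as the divergence of a small hopping current and use (\ref{FB}).

Regard $F$ as a function $F(A)$ of the initial site. Divide the chains into cells $(r,n)$ with $n\le x<n+1$, and let $S(r,n)$ be the sum of $B(\epsilon_A)F(A)$ over a cell. This is a stationary field on a cubic lattice, with zero mean by reflection symmetry. The weights $B$ and the number of atoms in a cell have moments of all orders. H\"older's inequality, (\ref{moments}) and (\ref{finite}) then give $\|S\|_4\lesssim\tau$ and $\|S\|_2\lesssim\nu^{-\delta}\ell(\nu\tau)^{1/4}$ for any $\delta>0$. We claim that for every $p$
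\begin{equation}
|\langle S(0,0)S^*(r,n)\rangle|\lesssim\min\Big\{\|S\|_2^2,\;
\tau^2\Big(\frac{\sqrt{\nu\tau}}{1+|r|}\Big)^p,\;\frac{\nu^{-K}}{(1+|n|)^{1/10}}\Big\}.
\label{cov}
\end{equation}
The first bound is the Schwarz inequality. For the second, keep in $F$ only the paths that stay within a transverse distance $|r|/3$. The two cells then depend on different chains and are independent, while (\ref{moments}) bounds the omitted part.

For the third bound we may assume $R=|n|^{1/10}\ge\nu^{-3}$. On each chain within a distance $R$, keep the segment from the first atom with $x\ge-R$ to the last with $x\le R$. Make a second configuration by resampling everything else, and drive both with the same noise. Their difference obeys a linear equation with bounded nearest-neighbor couplings. Iterating this equation shows that the influence across $i$ bonds in time $\tau$ is at most $\sum_{l\ge i}(K\tau)^l/l!$, which is exponentially small in $R$ for $i\gtrsim R$.

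Except with probability smaller than any power of $1/R$, the carrier stays within $R/8$ of the origin, and every atom that comes within $R/4$ lies $\gtrsim R$ bonds inside its segment. The rates in the two configurations then differ by exponentially small amounts, and the carriers can be coupled to make the same hops. Hence $S(0,0)$ is a function of the segments alone, up to an error $\lesssim\nu^{-K}/R$ in norm. The same holds for $S(r,n)$ with segments centered at $n$.

It remains to compare the two segments on a common chain; let $n>0$. The positions $x_i$ form a Gaussian random walk with positive drift. Up to exponentially rare events, its first position beyond $2R$ lies in $[2R,3R]$, it never returns below $R$, and its next $n/2$ steps do not reach $n-R$. After these steps, its distribution depends on the starting point only by $O(R/\sqrt n)$ in total variation. There are $O(R^2)$ common chains, so the two families of segments are independent up to $O(R^3/\sqrt n)=O(n^{-1/5})$. This contributes $\lesssim\|S\|_4^2\,n^{-1/10}$ to the covariance and completes the proof of (\ref{cov}).

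We construct the current scale by scale, as in the multiscale Poincar\'e inequality of homogenization theory~\cite{AKM}. Let $S_d$ be the mean of $S$ over a cube of side $d=1,2,4,\dots$ with a corner at the given cell. A cube of side $2d$ consists of eight cubes of side $d$. Hence $S_d-S_{2d}$ is the lattice divergence of a stationary current of norm $\lesssim d\|S_d\|_p$. Summing over scales gives $S=\mathrm{div}\,j$ with $\|j\|_p\lesssim\sum_dd\|S_d\|_p$.

The first two bounds in (\ref{cov}) give the first estimate below. The geometric mean of the last two, with $p=6$, gives the second:
\begin{equation}
d\|S_d\|_2\lesssim\nu^{-\delta}\ell(\nu\tau)^{3/4},\qquad
d\|S_d\|_2\lesssim\nu^{-K}d^{-1/40}.
\end{equation}
Here it is essential that a cube meets $d^2$ chains. By the second estimate only $O(\ln\nu^{-1})$ scales matter. Interpolation with $\|S_d\|_4\lesssim\tau$ extends both estimates to $p>2$ at the cost of a factor $(d\tau)^{2-4/p}$, which is harmless for $p$ close to $2$. Thus for every $\delta>0$ there is a $p>2$ with
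\begin{equation}
\|j\|_p+\|F\|_p\lesssim\nu^{-\delta}\ell(\nu\tau)^{3/4}.
\label{j}
\end{equation}

To turn $j$ into a current between sites, attach to each cell $(r,n)$ the atom of chain $r$ nearest to $n$. Send the source $BF$ of every atom in the cell to the attached atom, and send $j$ between the atoms attached to adjacent cells. A transfer between chains uses one hop. A transfer within a chain uses two hops, through the corresponding attached atom on the next chain in a fixed lattice direction. This defines an antisymmetric $J_{AA'}$ with $\sum_{A'}J_{AA'}=B(\epsilon_A)F(A)$. Averaging over the origin of the cell grid makes $J$ translation invariant.

Gaps between atoms have Gaussian tails, and $g$ has exponential moments. Hence the resistances $\nu/(BW_{AA'})$ of the hops used, and the numbers of transfers sharing a hop, have bounded moments of all orders. Put $\vartheta_{AA'}=J_{AA'}/(B(\epsilon_A)W_{AA'})$, so that $f=F$ in (\ref{FB}). By H\"older's inequality the average on the right of (\ref{FB}) is $\lesssim\nu^{-1}(\|j\|_p+\|F\|_p)^2$. Writing $F(s)$ for the value seen by the carrier at time $s$, we obtain for all $t$
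\begin{equation}
\frac1t\Big\langle\Big|\frac1\tau\int_0^tds\,e^{i\omega s}F(s)\Big|^2\Big\rangle
\lesssim\nu^{-2\delta}(\nu\tau)^{-1/2}\,\nu\ell^2.
\label{drift}
\end{equation}

Finally, put $G(s)=Y(s+\tau)-Y(s)-e^{i\omega s}F(s)$. Up to boundary terms whose norm does not grow with $t$,
\begin{equation}
Y(t)=\frac1\tau\int_0^tds\,G(s)+\frac1\tau\int_0^tds\,e^{i\omega s}F(s).
\label{split}
\end{equation}
By the Markov property, $G(s)$ has zero mean given the past up to time $s$. Therefore $G(s)$ and $G(s+u)$ are uncorrelated for $u\ge\tau$. For $u<\tau$, the real part of the covariance of the two increments of $Y$ is $\frac12[M(\tau+u)+M(\tau-u)-2M(u)]$. Both parts of (\ref{finite}) then give
\begin{equation}
\mathrm{Re}\,\langle G(s)G^*(s+u)\rangle=2D(\omega)(\tau-u)+O\big(\ell^2(\nu\tau)^{3/4}\big).
\end{equation}
The mean square of the first term in (\ref{split}) thus grows as $2t[D(\omega)+O(\nu^{\kappa/4}\nu\ell^2)]$. The second term is bounded by (\ref{drift}). Since $D(\omega)\asymp\nu\ell^2$, this proves (\ref{main}) with $\theta=\kappa/5$. We have not tried to optimize this exponent.

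\section{Independent chains}
We now restore the units. For $|s|\lesssim\nu$ the second factor under the root in (\ref{C}) can be replaced by $4k$. To leading order in $\nu$ the mobility is therefore
\begin{equation}
\mathrm{Re}\,\mu(\omega)=\mu_a\,\mathrm{Re}\int\rho(d\lambda)
\sqrt{\frac{\lambda+i\omega}{\lambda+i\omega+\gamma/m}},\qquad
\mu_a=\frac{e}{2m\omega_0}.
\label{mu}
\end{equation}
All formulas below refer to this leading order.

For $\gamma=0$ the distribution $\rho$ drops out and $\mathrm{Re}\,\mu(\omega)=\mu_a$. The TIM estimated in Ref.~\cite{P05} is thus exact for slow hopping. It is unaffected by energy disorder, intrachain hops and returns to the same chain.

Eq.~(\ref{mu}) also shows that $\mu_a$ is the largest possible value, and how much friction it tolerates. The distribution of $\lambda/\nu$ does not depend on $\nu$ and has no weight at zero. Hence $\mu(0)\to\mu_a$ if and only if $\gamma/m\nu\to0$. The damping rate must be small compared with the hopping rate, which is much more restrictive than the condition $\gamma/m\ll\omega_0$ for an underdamped chain.

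The whole crossover can be bounded in terms of the escape rate (\ref{W}). The function $\Psi(\lambda)=[\lambda/(\lambda+\gamma/m)]^{1/2}$ is a composition of Bernstein functions, is bounded, and vanishes at zero. It is therefore a positive superposition of the functions $1-e^{-\lambda t}$~\cite{SSV}, and $\int\Psi\,d\rho$ is the same superposition of $1-P(t)$. After any positive number of interchain hops, the walker is on its initial chain with probability at most $1/4$. Thus $\frac34(1-P_0)\le1-P\le1-P_0$, and (\ref{jensen}) gives
\begin{equation}
\frac34\,\langle\Psi(W)\rangle\le\frac{\mu(0)}{\mu_a}\le\Psi(\langle W\rangle).
\label{bounds}
\end{equation}
For $c_\parallel=0$ we have $P_0=\langle e^{-Wt}\rangle$, and the upper bound improves to $\langle\Psi(W)\rangle$.

\section{Dissipative chains}
For $\gamma\gg m\nu$, Eq.~(\ref{mu}) becomes
\begin{equation}
\mathrm{Re}\,\mu(\omega)=\frac{e}{2\sqrt{k\gamma}}\,\mathrm{Re}\int\rho(d\lambda)\sqrt{\lambda+i\omega}.
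\label{diss}
\end{equation}
Consider first sites of equal energy. The chain index then performs a simple random walk of total rate $W_0$, and
\begin{equation}
\mu(0)=\frac e2\sqrt{\frac{W_0}{k\gamma}}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\frac{dQ_1dQ_2}{(2\pi)^2}
\sqrt{1-\frac{\cos Q_1+\cos Q_2}{2}}\approx0.479\,e\sqrt{\frac{W_0}{k\gamma}}.
\label{clean}
\end{equation}
Eq.~(\ref{old}) has the coefficient $\pi^{-1/2}\approx0.564$ in place of $0.479$. Exponentially distributed ride times lower it to $1/2$, and the remaining decrease is due to returns. The rate $W_0$ contains no Debye-Waller factor, so (\ref{clean}) is independent of temperature for a fixed attempt frequency.

For $\omega\gg W_0$, Eq.~(\ref{diss}) reproduces the law $\mathrm{Re}\,\mu=e(\omega/8k\gamma)^{1/2}$ of Ref.~\cite{P05}. At low frequency the returns make the response nonanalytic. The density of $\rho$ at $\lambda=0$ is $1/\pi W_0$, and $\int_0^\infty dx\,(\mathrm{Re}\sqrt{x+i}-\sqrt x)=\sqrt2/3$. For $|\omega|\ll W_0$ the function (\ref{diss}) therefore behaves as
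\begin{equation}
\mathrm{Re}\,\mu(\omega)-\mu(0)\simeq\frac{e\,|\omega|^{3/2}}{3\pi W_0\sqrt{2k\gamma}}.
\end{equation}

Now let $g$ be Gaussian with width $\epsilon_0$, and put $\zeta=\epsilon_0/k_BT$. In Ref.~\cite{P05} the thermal factor of interchain hops was taken to be of order one, because a riding carrier passes many sites. Our derivation shows that passing many sites averages the rate to $W(\epsilon)$. This rate is still small for a carrier in equilibrium, whose energy lies near $-\zeta\epsilon_0$~\cite{Bas}.

Write $\epsilon=-u\zeta\epsilon_0$. To exponential accuracy at large $\zeta$, the distribution $Bg$ has the weight $e^{-\zeta^2(1-u)^2/2}$, and $W=W_0e^{-\zeta^2\psi(u)}$. Here $\psi=0$ for $u\le0$, $\psi=u^2/2$ for $0\le u\le1$, and $\psi=u-\frac12$ for $u\ge1$. The minimum of $\frac12(1-u)^2+\frac12\psi$ is $1/6$, at $u=2/3$, and it determines $\langle W^{1/2}\rangle$. The minimum of $\frac12(1-u)^2+\psi$ is $1/4$, at $u=1/2$, and it determines $\langle W\rangle$. Eq.~(\ref{bounds}) then gives
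\begin{equation}
e^{-(1/6+o(1))\zeta^2}\le\frac{\mu(0)}{e\sqrt{W_0/k\gamma}}\le e^{-(1/8+o(1))\zeta^2},
\label{act}
\end{equation}
where $\zeta\to\infty$ is taken after $\nu\to0$. For $c_\parallel=0$ the exponent is exactly $1/6$. Hopping along a static chain has the factor $e^{-\zeta^2}$~\cite{P05}. Hitchhiking on dissipative chains thus reduces the activation exponent six to eight times, but does not remove it.

In conclusion, Eq.~(\ref{mu}) replaces the estimate (\ref{old}) by an asymptotically exact result that joins independent and dissipative chains. It gives TIM for any energy disorder when the damping is slower than the hopping, and for any damping when disorder is absent. With both damping and Gaussian disorder it gives the activated law (\ref{act}), which offers a way to test the mechanism. The result is asymptotic: it requires rides much longer than the atomic spacing, and our error bound is not uniform as $T\to0$. Since $c_\parallel$ is held fixed, it does not describe the crossover to conventional hopping at high temperature. Anharmonic chains and the back action of the carrier on the lattice also remain open.

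\end{document}
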